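\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\OR}{\mathrm{OR}}
\newcommand{\NAND}{\mathrm{NAND}}
\newcommand{\ORc}{\textup{OR-conj}}
\newcommand{\NANDc}{\textup{NAND-conj}}
\newcommand{\IMc}{\textup{IM-conj}}
\newcommand{\nCSP}{\#\mathrm{CSP}}
\newcommand{\nBIS}{\#\mathrm{BIS}}
\newcommand{\nSAT}{\#\mathrm{SAT}}
\newcommand{\HIS}[1]{\#w\textup{-HIS}_{#1}}
\newcommand{\Gp}{\Gamma\cup\Gamma_{\mathrm{pin}}}
\newcommand{\APle}{\leqslant_{\mathrm{AP}}}
\newcommand{\APeq}{\equiv_{\mathrm{AP}}}
\newcommand{\FP}{\mathbf{FP}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\renewcommand{\leq}{\leqslant}
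\renewcommand{\geq}{\geqslant}

\title{A Short Proof of the Classification of\\
       Approximate Bounded-Degree Boolean \#CSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dyer, Goldberg, Jalsenius and Richerby classified the complexity of
approximately counting the solutions of Boolean constraint satisfaction
problems in which constants are available and each variable occurs at
most $d\geq 3$ times. We give a short proof of their theorem. The
original proof rests on an induction over the arity of a relation, with
a nested case analysis and several constructions of equality. We
replace all of this by one choice of two tuples at minimum Hamming
distance. It gives a reduction to degree three that preserves the
number of solutions exactly, unless the language consists of
conjunctions of constants and ORs, or of constants and NANDs. In those
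two cases the problem is one of counting independent sets in
hypergraphs.
\end{abstract}

\section{Introduction}

An instance of the constraint satisfaction problem (CSP) consists of
variables and of constraints, each requiring some tuple of variables to
take its value in a given relation. For example, if the variables are
the vertices of a graph and each edge forbids its ends from both taking
the value~$1$, the Boolean solutions are the independent sets. Two
natural parameters are the \emph{constraint language} $\Gamma$, which
is the set of permitted relations, and the \emph{degree}, which bounds
the number of occurrences of a variable. Formal definitions are in
Section~\ref{sec:prelim}.

\subsection{Decision CSP}

Schaefer~\cite{Sch} proved that, for each Boolean language, deciding
whether a solution exists is either polynomial-time or $\NP$-complete.
Dalmau and Ford~\cite{DF} showed that restricting to degree three does
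not change the complexity when variables can be pinned to constants.
Degree two behaves differently~\cite{Fed}.

\subsection{Counting CSP}

Creignou and Hermann~\cite{CH} proved that the solutions can be counted
in polynomial time if $\Gamma$ is affine, and that counting them is
$\#\mathbf{P}$-complete otherwise. By work of Cai, Lu and
Xia~\cite{CLX}, the same dichotomy holds at degree three.

\subsection{Approximate counting}

With no degree bound, Dyer, Goldberg and Jerrum~\cite{DGJ} found that
every non-affine Boolean language gives a problem equivalent in
approximation complexity to one of two others: $\nBIS$, counting
independent sets in bipartite graphs, or $\nSAT$, counting satisfying
assignments of CNF formulae. Dyer, Goldberg, Jalsenius and
Richerby~\cite{DGJR} obtained a classification for every degree bound
$d\geq3$, with pins available. It becomes a trichotomy for $d\geq25$.
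Their journal version~\cite{DGJR2} lowers this to $d\geq6$, where
Sly's hardness theorem~\cite{Sly} applies.

Later work changes the setting. Yamakami~\cite{Yam} allows complex
weights and arbitrary unary constraints, and McQuillan~\cite{McQ}
allows weights on variables. Galanis, Goldberg and Yang~\cite{GGY}
dispense with pins, for degree bounds that are sufficiently large in
terms of $\Gamma$.

\subsection{Our result}

We reprove the classification of~\cite{DGJR} for all $d\geq3$
(Theorem~\ref{thm:main}) and the resulting trichotomy
(Corollary~\ref{cor:main}).

The difficulty is to show that a language which is not essentially
monotone or antitone can force variables to be equal, at low degree and
without favouring either value. In~\cite{DGJR,DGJR2} this is done by
induction on arity, through a nested case analysis that calls on three
lemmas for simulating equality. One of those needs a further induction,
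because hiding variables can give the values $0$ and $1$ different
multiplicities. Our proof uses Lemma~\ref{lem:pair} in place of all of
this. It takes a \emph{closest} pair of tuples witnessing a failure of
monotonicity and pins the columns where they agree. At most three
tuples survive. They form the required gadget, and no multiplicities
need balancing.

The overall plan and the reductions to and from hypergraphs come
from~\cite{DGJR}, as does the idea of alternating OR with NAND. Cycles
of implications are a classical way to reduce degree~\cite{Tov}.
Passing to a minimal pinning is also a known device, used
systematically by McQuillan~\cite[Section~4]{McQ}, and a related
distinction between equality and conjunctions of NANDs appears in
Kuivinen's work on Max Ones~\cite{Kui}. The contribution here is the
particular extremal choice in Lemma~\ref{lem:pair}, and the observation
that nothing more is needed.

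We assume no result of~\cite{DGJR,DGJR2}. As in those papers, we use
the unbounded-degree theorem of~\cite{DGJ} and the known hardness of
counting independent sets. For completeness, the appendix gives a short
proof of the part of~\cite{DGJ} that we use. A reader who accepts that
theorem can skip it.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}

A relation of arity $r$ is a subset of $\{0,1\}^r$, and its coordinates
are called \emph{columns}. A \emph{pinning} of a relation is obtained
by fixing some columns (possibly none) to constants and deleting those
columns. We write $R_{i,c}$ for the pinning of $R$ that fixes column
$i$ to $c$, and $R_c$ for $R_{1,c}$.

\subsection{Boolean constraint satisfaction problems}

A constraint language $\Gamma$ is a finite set of relations of positive
arity. An instance over $\Gamma$ is a set of variables with a set of
constraints $R(v_1,\dots,v_r)$, where $R\in\Gamma$ and the $v_i$ need
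not be distinct. Its degree is the largest number of occurrences of any
variable, counting repetitions. The problem $\nCSP(\Gamma)$ asks for
the number of satisfying assignments, and $\nCSP_d(\Gamma)$ is its
restriction to degree at most $d$.

Let $\Gamma_{\mathrm{pin}}=\{\{0\},\{1\}\}$. Constraints using these
two relations are \emph{pins}. Over $\Gp$ we may put constants in
constraints: each stands for a fresh pinned variable, which occurs
twice and does not affect the count. So any pinning of a relation in
$\Gamma$ may be used as a constraint.

\subsection{Hypergraphs}

A set of vertices of a hypergraph is \emph{independent} if it contains
no hyper-edge. The problem $\HIS{d}$ asks for the number of independent
sets when every hyper-edge is non-empty and has size at most $w$, and
every vertex lies in at most $d$ hyper-edges. (In~\cite{DGJR}, some
hyper-edge must have size exactly $w$. This makes no difference, since
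adding a disjoint one multiplies the count by $2^w-1$.)

\subsection{Approximation complexity}

An \emph{FPRAS} for a function $f$ computes $f(x)$ within a factor
$e^{\pm\epsilon}$, with probability at least $3/4$, in time polynomial
in $|x|$ and $1/\epsilon$. An \emph{AP-reduction} from $f$ to
$g$~\cite{DGGJ} is such an algorithm for $f$ with access to a
randomized approximation oracle for $g$, which it calls with
inverse-polynomial error bounds. We write $f\APle g$ if one exists, and
$f\APeq g$ if they exist in both directions. The relation $\APle$ is
transitive, and if $f\APle g$ then an FPRAS for $g$ gives one for $f$.
A polynomial-time transformation of instances that preserves the count
is called \emph{parsimonious}, and is an AP-reduction.

\section{Classes of relations}\label{sec:classes}

A relation is \emph{affine} if it is the solution set of a linear
system over $\mathrm{GF}_2$. It is in \IMc, \ORc\ or \NANDc\ if it is
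defined by a conjunction of pins with, respectively, implications
$x\to y$, ORs of variables, or NANDs of variables. Relations in \IMc,
and hence their pinnings, are closed under coordinatewise $\wedge$
and~$\vee$.

Exchanging $0$ and $1$ throughout preserves counts and degrees. It
swaps \ORc\ with \NANDc\ and preserves the other two classes. We call
this \emph{duality}, and use it to treat only \ORc.

\begin{lemma}\label{lem:mono}
If every column $i$ of $R$ has $R_{i,1}=\emptyset$ or
$R_{i,0}\subseteq R_{i,1}$, then $R\in\ORc$.
\end{lemma}
\begin{proof}
The empty relation is defined by two opposite pins. Otherwise, pin to
$0$ the columns with $R_{i,1}=\emptyset$. On the other columns, $R$ is
non-empty and upward closed, so it is defined by the clauses
$\OR(x_i: t_i=0)$, one for each tuple $t$ that it omits.
\end{proof}

A conjunction of pins and ORs is \emph{normalized} if each clause has
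at least two variables, all distinct and unpinned, and no clause
contains another. To normalize a formula, repeat the following steps:
delete clauses containing a variable pinned to~$1$ or containing
another clause; delete from clauses repeated variables and variables
pinned to~$0$; and turn one-variable clauses into pins. In polynomial
time this yields an equivalent normalized formula, or a contradiction
(an empty clause or opposite pins). It never enlarges a clause or puts
a variable into more clauses.

For $\Gamma\subseteq\ORc$, fix a normalized formula for each non-empty
relation in $\Gamma$. (It is unique, but we do not need this.) The
\emph{width} of $\Gamma$ is the largest size of a clause in these
formulae, or $0$ if there are no clauses. The definitions for \NANDc\
are dual.

\begin{lemma}\label{lem:or}
Let $\Gamma\subseteq\ORc$ have width $w$ and contain a non-affine
relation. Then $w\geq2$ and, for $1\leq j\leq w$, the $j$-ary OR is a
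pinning of a relation in $\Gamma$. In particular,
$\Gamma\nsubseteq\IMc$.
\end{lemma}
\begin{proof}
Conjunctions of pins are affine, so $w\geq2$. Take a clause $C$ of size
$w$. In its formula, give the pinned variables their values and set all
other variables outside $C$ to~$1$. This satisfies every other clause,
since none is contained in $C$. Now set $w-j$ variables of $C$ to~$0$.
The last assertion holds because the binary OR is not closed
under~$\wedge$.
\end{proof}

\section{Simulating equality}

A \emph{gadget} for $\Gamma$ is an instance over $\Gp$ with two
distinct \emph{terminals} $x$ and $y$, which occur once each, and in
which every other variable occurs at most twice. Its \emph{matrix} has
rows and columns indexed by $0,1$, and the $(p,q)$ entry counts the
solutions with $x=p$ and $y=q$. Swapping the terminals transposes the
matrix. Joining two disjoint gadgets, by identifying the second
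terminal of one with the first terminal of the other, gives a gadget
whose matrix is the product.

A \emph{link} is a gadget whose matrix has the form
\[
   \mat{1}{*}{0}{1},
\]
where each $*$ denotes an arbitrary entry. Thus a link forces
$x\leq y$, and has exactly one solution for each common value of $x$
and~$y$.

\begin{proposition}\label{prop:ring}
If $\Gamma$ has a link, there is a parsimonious reduction from
$\nCSP(\Gp)$ to $\nCSP_3(\Gp)$.
\end{proposition}
\begin{proof}
For each variable $v$ that occurs $m\geq2$ times, replace the
occurrences by new variables $v_1,\dots,v_m$. Add copies of the link
with terminals $(v_1,v_2),\dots,(v_{m-1},v_m),(v_m,v_1)$ and with all
other variables fresh. Every variable now occurs at most three times.
The links force $v_1\leq\dots\leq v_m\leq v_1$, so the $v_i$ are equal,
and each common value extends to the links in exactly one way.
\end{proof}

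\section{Classifying relations}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:pair}
If $R\notin\ORc$, then $\{R\}$ has a gadget with matrix
\[
   \mat{1}{*}{0}{1}\qquad\text{or}\qquad\mat{*}{1}{1}{0}.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:mono} we may assume, after reordering columns, that
$R_0\setminus R_1$ and $R_1$ are both non-empty. Choose
\[
   a\in R_0\setminus R_1 \quad\text{and}\quad b\in R_1
   \quad\text{at minimum Hamming distance.}
\]
No third tuple $c\in R_0\cup R_1$ agrees with $a$ and $b$ in all the
places where those two agree. Indeed, $c$ would be closer to each of
them than they are to each other, so it could replace $b$ if
$c\in R_1$, and $a$ if not.

Form a single $R$-constraint with $x$ in the first column, the common
value of $a$ and $b$ in each column where they agree, and distinct
variables in the other columns. By the previous paragraph, and because
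$a\notin R_1$, its solutions are
\[
   0a,\qquad 1b,\qquad\text{and possibly } 0b.
\]
Let $y$ be the variable in any place $j$ where $a_j\neq b_j$. We get
the first matrix if $a_j=0$ and the second if $a_j=1$.
\end{proof}

\begin{theorem}\label{thm:link}
If $\Gamma\nsubseteq\ORc$ and $\Gamma\nsubseteq\NANDc$, then $\Gamma$
has a link.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:pair} to a relation outside \ORc, and its dual to
a relation outside \NANDc. Duality reverses the order of the rows and
of the columns of a matrix. So either one of the two gadgets is a link,
after swapping its terminals if necessary, or joining them gives one:
\[
   \mat{*}{1}{1}{0}\mat{0}{1}{1}{*}=\mat{1}{*}{0}{1}. \qedhere
\]
\end{proof}

\section{Complexity}

We use the following case of the trichotomy of Dyer, Goldberg and
Jerrum~\cite[Theorem~3]{DGJ}. It places no bound on the degree, and is
also proved in the appendix.

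\begin{theorem}\label{thm:unbounded}
Let $\Gamma$ contain a non-affine relation. Then
$\nCSP(\Gp)\APeq\nBIS$ if $\Gamma\subseteq\IMc$, and
$\nCSP(\Gp)\APeq\nSAT$ otherwise.
\end{theorem}

We can now prove the classification of~\cite{DGJR}.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a Boolean constraint language and let $d\geq3$. The
first of the following cases that applies describes $\nCSP_d(\Gp)$.
\begin{enumerate}
\item If all relations in $\Gamma$ are affine, it is in $\FP$.
\item If $\Gamma\subseteq\IMc$, then $\nCSP_d(\Gp)\APeq\nBIS$.
\item If $\Gamma\subseteq\ORc$ or $\Gamma\subseteq\NANDc$, then
  \[ \HIS{d}\APle\nCSP_d(\Gp)\APle\HIS{kd}, \]
  where $w$ is the width of $\Gamma$ and $k$ is the largest number of
  occurrences of a variable in any one of its normalized formulae.
\item In all other cases, $\nCSP_d(\Gp)\APeq\nSAT$.
\end{enumerate}
\end{theorem}
\begin{proof}
Case~1 is Gaussian elimination, so let $\Gamma$ contain a non-affine
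relation.

Suppose that $\Gamma$ is contained in neither \ORc\ nor \NANDc. By
Theorem~\ref{thm:link} and Proposition~\ref{prop:ring},
\[
   \nCSP(\Gp)\APle\nCSP_3(\Gp)\APle\nCSP_d(\Gp)\APle\nCSP(\Gp).
\]
We are in case~2 or~4, and Theorem~\ref{thm:unbounded} gives the
result.

By duality, it remains to consider $\Gamma\subseteq\ORc$. By
Lemma~\ref{lem:or}, we are in case~3. Both reductions use the fact that
an assignment satisfies a family of OR clauses exactly when its zeros
form an independent set in the hypergraph of those clauses.

Given an instance of $\HIS{d}$, take a variable for each vertex and an
OR for each hyper-edge, supplied by Lemma~\ref{lem:or}. This is an
instance of $\nCSP_d(\Gp)$ with the same count.

Conversely, take an instance of $\nCSP_d(\Gp)$. If it uses an empty
relation, the answer is~$0$. Otherwise, replace each constraint by its
formula. Clauses have size at most $w$, and each variable lies in at
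most $kd$ of them. Normalize the whole conjunction, answering~$0$ if a
contradiction appears. The clauses then form a hypergraph on the
unpinned variables, which is an instance of $\HIS{kd}$ with the same
count.
\end{proof}

Unless $\NP=\RP$, there is no FPRAS for $\nSAT$~\cite{DGGJ}, nor for
counting independent sets in graphs of maximum degree at most
$6$~\cite{Sly}. This gives the trichotomy. For the range $d\geq25$
stated in~\cite{DGJR}, the earlier hardness result for degree $25$ of
Dyer, Frieze and Jerrum~\cite{DFJ} suffices.

\begin{corollary}\label{cor:main}
Let $\Gamma$ be a Boolean constraint language and let $d\geq6$. If all
relations in $\Gamma$ are affine, then $\nCSP_d(\Gp)\in\FP$. If not,
and $\Gamma\subseteq\IMc$, then $\nCSP_d(\Gp)\APeq\nBIS$. For every
other $\Gamma$, the problem has no FPRAS unless $\NP=\RP$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main}. In case~3 we have $w\geq2$, so $\HIS{d}$
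includes counting independent sets in graphs of maximum degree at
most~$6$. In case~4, use the hardness of $\nSAT$.
\end{proof}

Like the original proof, this one does not extend to degree two: each
variable $v_i$ in Proposition~\ref{prop:ring} needs two occurrences for
its links and a third for its constraint.

\appendix
\section{Unbounded degree}

We prove Theorem~\ref{thm:unbounded} from three facts in~\cite{DGGJ}:
every problem in $\#\mathbf{P}$ is AP-reducible to $\nSAT$; counting
independent sets in graphs is AP-equivalent to $\nSAT$; and counting
downsets of a partial order is AP-equivalent to $\nBIS$. The argument
follows the outline of~\cite{DGJ}, with direct proofs of the two
structural lemmas that are imported there.

Say that $\Gamma$ \emph{implements} a binary relation $B$ if, in some
instance over $\Gp$ with distinguished variables $x,y$, each pair in
$B$ extends to exactly one solution and no other pair extends to any.
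Substituting such instances reduces $\nCSP(\{B\})$ parsimoniously to
$\nCSP(\Gp)$. The first lemma is a form of a result of Creignou, Khanna
and Sudan~\cite[Lemma~5.30]{CKS}.

\begin{lemma}\label{lem:three}
If $R$ is not affine, then $\{R\}$ implements OR, NAND or implication.
If also $R\in\IMc$, then it implements implication.
\end{lemma}
\begin{proof}
Let $S$ be a non-affine pinning of $R$ of least arity. Then $S_0$ and
$S_1$ are affine. Both are non-empty, and they are cosets of different
subspaces $V_0$ and $V_1$, since otherwise $S$ would be affine.

Take any $v$ in the symmetric difference of $V_0$ and $V_1$, say
$v\in V_0\setminus V_1$. For all $p\in S_0$ and $q\in S_1$, the tuples
$0p$, $0(p\oplus v)$ and $1q$ lie in $S$, but their sum $1(q\oplus v)$
does not. By minimality, these three tuples do not all agree in any
column. So if $v_j=0$, then $p_j\neq q_j$ for all such $p,q$. Hence
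coordinate $j$ is constant on $S_0$ and on $S_1$, and vanishes on
$V_0\cup V_1$.

It follows that all vectors in the symmetric difference have the same
zeros, so $v$ is the only one. Then $|V_0|=|V_1|+1$ and, as both are
powers of two, $S=\{0p,\,0(p\oplus v),\,1q\}$. The first column and any
column where $v$ is $1$ distinguish these tuples. They therefore
implement a binary relation with three tuples, which is OR, NAND or an
implication. If $R\in\IMc$, this relation is a projection of a relation
closed under $\wedge$ and $\vee$, so it is an implication.
\end{proof}

The first part of the next proof is the standard description of
sublattices of the cube, which goes back to Birkhoff~\cite{Bir}.

\begin{lemma}\label{lem:lattice}
If $R\notin\IMc$, then $\{R\}$ implements OR, NAND or $\neq$.
\end{lemma}
\begin{proof}
Note that $R$ is non-empty. Some tuple $t\notin R$ satisfies every pin
and implication that holds throughout $R$. Whenever $t_i=1$ and
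$t_j=0$, there is thus a tuple $u^{ij}\in R$ with $1$ in column $i$ and
$0$ in column $j$. If $t$ is not constant, then
$t=\bigvee_i\bigwedge_j u^{ij}$. If $t$ is all ones or all zeros, it is
the join or the meet of all of $R$. So $R$ is not closed under both
$\vee$ and~$\wedge$.

By duality, assume that $a,b\in R$ and $a\vee b\notin R$. Pin the
columns where $a$ and $b$ agree, put $x$ in those where $a$ is larger,
and put $y$ in those where $b$ is larger. This constraint accepts $10$
and $01$ and rejects $11$, so it is NAND or~$\neq$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
Let $\Gamma\subseteq\IMc$. By Lemma~\ref{lem:three}, it implements
implication. Given a bipartite graph, impose $u\to v$ for each edge
from a left vertex $u$ to a right vertex $v$. The left ones and right
zeros of the solutions are exactly the independent sets, so
$\nBIS\APle\nCSP(\Gp)$. Conversely, expand an instance into pins and
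implications and propagate the pins, answering~$0$ on a contradiction.
Delete the pinned variables and contract the strongly connected
components. The zero sets of the solutions are now the downsets of a
partial order, so $\nCSP(\Gp)\APle\nBIS$.

Let $\Gamma\nsubseteq\IMc$. By Lemmas~\ref{lem:three}
and~\ref{lem:lattice}, it implements OR, NAND, or both implication and
$\neq$. In the last case, $(x\to z)\wedge(z\neq y)$ implements
$\NAND(x,y)$. Placing an OR on every edge of a graph, or a NAND on
every edge, counts its independent sets. So $\nSAT\APle\nCSP(\Gp)$, and
the converse holds because $\nCSP(\Gp)\in\#\mathbf{P}$.
\end{proof}

\end{document}
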